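# A short proof of Weyl's equidistribution theorem in function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lê, Liu and Wooley proved an analogue over $\mathbb F_q[t]$ of Weyl's equidistribution theorem for polynomials of arbitrary degree, using Vinogradov's mean value theorem and the large sieve. We give a short, self-contained proof of their theorem, in the stronger form that they conjectured. It is the classical van der Corput induction on the degree with one change: after differencing, we follow the linear coefficient instead of the leading one. A separate section shows that the same idea also gives their Weyl-type estimate.

## 1. Introduction

Let $q$ be a power of a prime $p$, and put
$$A=\mathbb F_q[t],\qquad K=\mathbb F_q(t),\qquad K_\infty=\mathbb F_q((1/t)),\qquad G_N=\{x\in A:\deg x<N\}.$$
For $\alpha=\sum_{i\le n}a_it^i$ with $a_n\neq0$, write $|\alpha|=q^n$, and put $|0|=0$. Write $\|\alpha\|=|\sum_{i<0}a_it^i|$. We call $\alpha$ *irrational* if $\alpha\notin K$.

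A sequence $(f(x))_{x\in A}$ is *equidistributed* in $\mathbb T=K_\infty/A$ if, for all $\gamma\in K_\infty$ and $M\ge1$, the proportion of $x\in G_N$ with $\|f(x)-\gamma\|<q^{-M}$ tends to $q^{-M}$ as $N\to\infty$. This is the usual definition by cylinder sets.

**Theorem 1.** *Let $\mathcal K$ be a finite set of positive integers, and let $f(u)=\sum_{r\in\mathcal K\cup\{0\}}\alpha_ru^r\in K_\infty[u]$. Suppose that $\alpha_k$ is irrational for some $k\in\mathcal K$ such that $p\nmid k$ and $p^vk\notin\mathcal K$ for all $v\ge1$. Then $(f(x))_{x\in A}$ is equidistributed in $\mathbb T$.*

The main theorem of Lê, Liu and Wooley [LLW, Theorem 1.4] has the same conclusion. It assumes that no $p^vk$ with $v\ge 1$ lies in the *shadow*
$$\Big\{j\ge1: p\nmid\tbinom rj\text{ for some }r\in\mathcal K\Big\}.$$
The shadow contains $\mathcal K$, so Theorem 1 contains their theorem. Theorem 1 itself is their Conjecture 1.3.

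### Previous proofs

Carlitz [C] treated the case $\deg f<p$. Two routes to the general case are known.

1. **Mean values.** Lê, Liu and Wooley combine a function field Vinogradov mean value theorem [KLZ] with the large sieve [H] to prove a minor arc estimate. They deduce their theorem using continued fractions and an induction over a partial order on the exponents. They also obtain Theorem 1 when $q=p$. Champagne, Ge, Lê, Liu and Wooley [CGLLW] deduce Theorem 1 for all $q$ from [LLW, Proposition 5.2].

2. **Orbit closures.** Bergelson and Leibman [BL] describe the distribution of all polynomial sequences in $\mathbb T^c$. They first develop a theory of "$\Phi$-subtori" to determine the orbit closures of additive polynomials. They then run a van der Corput induction on the derivational degree. See [AB] for a summary and corrections. Ackelsberg [A] deduces Theorem 1 from their structure theorem.

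The deductions in [A] and [CGLLW] are short, but in each case the main work lies in the quoted theorem.

### What is new

The contribution of this note is the proof. Section 2 proves Theorem 1 from orthogonality of characters, the Cauchy–Schwarz inequality and a comparison of degrees. It uses no mean value theorem, sieve, Diophantine approximation, orbit closures or Lucas' theorem, and it quotes no result from the papers above.

The classical proof of Weyl's theorem [W, vdC] follows the leading coefficient of
$$\Delta_hf(u)=f(u+h)-f(u).$$
In characteristic $p$ this breaks down, because the new leading exponent may be divisible by $p$. We follow the coefficient of $u$ instead. If $f$ has degree $k$ with $p\nmid k$, this coefficient contains the term $kh^{k-1}\alpha_k$. The monomials $u^p,u^{p^2},\dots$ interfere with $u$. However, all the other contributions are combinations of finitely many fixed elements of $K_\infty$, with multipliers in $A$ of size at most $|h|^{k-2}$. For large $h$ they cannot cancel $kh^{k-1}\alpha_k$ modulo $K$.

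This observation (Lemma 2 and its use in Proposition 3) is the new step. The operator $\psi$ that describes the interference is the classical Cartier operator. The reduction in §2.1 appears in [LLW, §5] for $q=p$ and in [CGLLW, Lemmas 2.3 and 3.2] in general. We reprove it.

The mean value route has the advantage of giving quantitative bounds. Section 3, which is not needed for Theorem 1, derives such bounds from Lemma 2 as well.

## 2. Proof of Theorem 1

For $\alpha=\sum a_it^i$, put $e(\alpha)=\exp(2\pi \mathrm i\operatorname{tr}(a_{-1})/p)$, where $\operatorname{tr}:\mathbb F_q\to\mathbb F_p$ is the trace. This is an additive character of $K_\infty$ that is trivial on $A$. Write $\mathbb E$ for an average, and set
$$S_N(f)=\mathbb E_{x\in G_N}\,e(f(x)).$$

The character $m\mapsto e(m\theta)$ is trivial on $G_M$ exactly when the coefficients of $t^{-1},\dots,t^{-M}$ in $\theta$ vanish. Hence
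$$\mathbb E_{m\in G_M}\,e(m\theta)=\begin{cases}1&\text{if }\|\theta\|<q^{-M},\\0&\text{otherwise.}\end{cases}\tag{1}$$

For $M\le N$, the set $G_M$ is a subgroup of $G_N$, so $S_N(f)=\mathbb E_{x\in G_N}\mathbb E_{h\in G_M}e(f(x+h))$. Cauchy–Schwarz gives van der Corput's inequality
$$|S_N(f)|^2\le \mathbb E_{h,h'\in G_M}\mathbb E_{x\in G_N}\,e\big(f(x+h)-f(x+h')\big)=\mathbb E_{h\in G_M}S_N(\Delta_hf).\tag{2}$$

### 2.1. Removing exponents divisible by $p$

Define $\psi:K_\infty\to K_\infty$ by
$$\psi\Big(\sum_i a_it^i\Big)=\sum_j a_{pj+p-1}^{1/p}\,t^j .$$
This map is additive and sends $A$ into $A$. For $x\in A$ and $\alpha\in K_\infty$ we have
$$\psi(x^p\alpha)=x\,\psi(\alpha),\qquad e(\psi(\alpha))=e(\alpha),\qquad \psi(K)\subseteq K.\tag{3}$$
The first identity is clear for monomials $x$, and both sides are additive in $x$. The second holds because $\operatorname{tr}(a^{1/p})=\operatorname{tr}(a)$. The inclusion holds because $g\,\psi(b/g)=\psi(g^{p-1}b)\in A$ for $b,g\in A$ with $g\ne0$.

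For $f=\sum_r\alpha_ru^r$ and $k\ge 1$ with $p\nmid k$, define the *reduced coefficient*
$$\rho_k(f)=\sum_{v\ge0}\psi^v(\alpha_{p^vk}).$$
By (3), $e(\alpha x^{p^vk})=e(\psi^v(\alpha)x^k)$ for $x\in A$. Therefore
$$S_N(f)=S_N(f^\flat),\qquad\text{where}\quad f^\flat(u)=\alpha_0+\sum_{p\nmid k}\rho_k(f)u^k.\tag{4}$$
The polynomials $f$ and $f^\flat$ have the same reduced coefficients, and $\deg f^\flat\le\deg f$.

### 2.2. The linear coefficient of a difference

**Lemma 2.** *Let $k\ge2$ and $f=\sum_{r\le k}\alpha_ru^r\in K_\infty[u]$. There are $\beta_1,\dots,\beta_n\in K_\infty$, with $n$ depending only on $k$ and $p$, such that for every nonzero $h\in A$,*
$$\rho_1(\Delta_hf)=kh^{k-1}\alpha_k+\sum_{i=1}^nc_i(h)\beta_i,\qquad\text{with } c_i(h)\in A,\quad |c_i(h)|\le|h|^{k-2}.$$

*Proof.* By the binomial theorem,
$$\rho_1(\Delta_hf)=\sum_{(r,v):\ p^v<r\le k}\psi^v\Big(\binom r{p^v}h^{r-p^v}\alpha_r\Big).$$
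The term $(r,v)=(k,0)$ is $kh^{k-1}\alpha_k$. Every other term has $r-p^v\le k-2$, so it equals $\psi^v(y\alpha_r)$ for some $y\in A$ with $|y|\le|h|^{k-2}$.

Sorting the monomials of $y$ by their exponents modulo $p^v$, write $y=\sum_{0\le j<p^v}t^jy_j^{p^v}$ with $y_j\in A$ and $|y_j|\le|y|$. By (3),
$$\psi^v(y\alpha_r)=\sum_{0\le j<p^v}y_j\,\psi^v(t^j\alpha_r).$$
The elements $\psi^v(t^j\alpha_r)$ do not depend on $h$, and we take them as the $\beta_i$. ∎

### 2.3. The induction

**Proposition 3.** *If some reduced coefficient of $f\in K_\infty[u]$ is irrational, then $S_N(f)\to0$ as $N\to\infty$.*

*Proof.* We use induction on $\deg f$. By (4) we may assume that $f=f^\flat=\sum_r\alpha_ru^r$. Let $k\ge1$ be the largest index for which $\alpha_k$ is irrational. Then $p\nmid k$.

*Case $k=1$.* This includes the base case $\deg f=1$. Choose a nonzero $g\in A$ with $g\alpha_r\in A$ for all $r\ge2$. Since $g\alpha_1\notin A$, (1) gives a multiple $h$ of $g$ with $e(h\alpha_1)\ne1$. For all $x\in A$ we have
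$$e(f(x+h))=e(h\alpha_1)\,e(f(x)).$$
For $N>\deg h$ it follows that $S_N(f)=e(h\alpha_1)S_N(f)$, so $S_N(f)=0$.

*Case $k\ge2$.* The terms of $f$ of degree greater than $k$ have coefficients in $K$. By (3), their contribution to $\rho_1(\Delta_hf)$ lies in $K$. Apply Lemma 2 to the remaining terms.

Since $\alpha_k\notin K$, there is a $K$-linear map $\lambda$ from the $K$-span of $1,\alpha_k,\beta_1,\dots,\beta_n$ to $K$ with $\lambda(1)=0$ and $\lambda(\alpha_k)=1$. For nonzero $h\in A$,
$$\lambda\big(\rho_1(\Delta_hf)\big)=kh^{k-1}+\sum_{i=1}^nc_i(h)\lambda(\beta_i).$$
The first term on the right has absolute value $|h|^{k-1}$, because $p\nmid k$. The sum has absolute value $O(|h|^{k-2})$, with a constant independent of $h$. So the right side is nonzero for all $h$ outside a finite set $E\subset A$, in which we include $0$.

Since $\lambda$ vanishes on $K$, the coefficient $\rho_1(\Delta_hf)$ is irrational for every $h\notin E$. Also $\deg\Delta_hf<\deg f$. By induction, $S_N(\Delta_hf)\to0$ for every $h\notin E$. Now (2) gives, for each fixed $M$,
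$$\limsup_{N\to\infty}|S_N(f)|^2\le q^{-M}\,\#E.$$
Let $M\to\infty$. ∎

*Proof of Theorem 1.* Let $m\in A$ be nonzero. Since $p^vk\notin\mathcal K$ for $v\ge1$, we have $\rho_k(mf)=m\alpha_k$, which is irrational. Hence $S_N(mf)\to0$ by Proposition 3. By (1), the proportion of $x\in G_N$ with $\|f(x)-\gamma\|<q^{-M}$ equals
$$q^{-M}\sum_{m\in G_M}e(-m\gamma)\,S_N(mf).$$
The term $m=0$ contributes $q^{-M}$, and the others tend to $0$. ∎

**Remark.** The proof is unchanged if the averages over $G_N$ are replaced by averages over arbitrary translates $s_N+G_N$ with $s_N\in A$. So the convergence is uniform over translates.

## 3. A supplement: the Weyl-type estimate

**Theorem 4.** *For each $d\ge1$ there is a constant $C=C(d,q)$ with the following property. Let $f\in K_\infty[u]$ have degree at most $d$, let $N\ge1$ and $Q\ge q$, and suppose that $|S_N(f)|\ge1/Q$. Then for each $k\ge 1$ with $p\nmid k$ there is $g\in A$ such that*
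$$0<|g|\le Q^C\qquad\text{and}\qquad\|g\rho_k(f)\|\le Q^Cq^{-kN}.$$

Taking $Q=q^{\eta+1}$ recovers [LLW, Theorems 3.1 and 4.1] and [CGLLW, Theorem 4.3], with their term $\epsilon N$ replaced by a constant. Lê and Lott [LL, Appendix C] previously removed that term, starting from the estimate of [LLW]. Our $C$ grows much faster with $d$ than the constant produced by the proof of [LLW, Theorem 3.1], so mean values remain preferable when its size matters.

*Proof.* Implied constants depend only on $d$ and $q$. Say that $\xi\in K_\infty$ is *$X$-major with bound $R$* if $\|g\xi\|\le Rq^{-X}$ for some $g\in A$ with $0<|g|\le R$. We say just *$X$-major* when $R=Q^{O(1)}$. We must show that $\rho_k(f)$ is $kN$-major.

We use the following immediate facts, each a bounded number of times.

- A sum of two $X$-major elements is $X$-major.
- If $a\in A$ and $0<|a|\le Q^{O(1)}$, then $\xi$ is $X$-major if and only if $a\xi$ is.
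- If $q^X\le Q^{O(1)}$, then every element is $X$-major.

By the last fact, in each step below we may assume that $q^N$ exceeds any required fixed power of $Q$.

We use induction on $d$. The case $d=1$ follows from (1). If $p\mid d$, apply the induction hypothesis to $f^\flat$. So let $d\ge2$ with $p\nmid d$, and let $\alpha=\rho_d(f)$ be the coefficient of $u^d$ in $f$.

**Step 1: $\alpha$ is $N$-major.** Call $h$ *good* if $|S_N(\Delta_hf)|\ge Q^{-3}$. By (2), for each $M\le N$ the proportion of good $h$ in $G_M$ is at least $Q^{-2}-Q^{-3}\ge Q^{-3}$. If $q^M>Q^3$, it follows that some good $h\in G_M$ has $|h|\ge q^MQ^{-4}$. Consequently, for each $T$ with $1\le T\le q^NQ^{-5}$ there is a good $h$ with $T<|h|\le TQ^5$.

Apply Lemma 2 with $k=d$, and write $c(h)=(c_1(h),\dots,c_n(h))\in A^n$. Choose nonzero good $h_0,\dots,h_n$, all of absolute value at most $Q^{O(1)}$, with
$$|h_j|>|h_{j-1}|^{(n+1)d}\qquad(1\le j\le n).$$
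By induction, each $\rho_1(\Delta_{h_j}f)$ is $N$-major.

Let $j\le n$ be least such that $c(h_0),\dots,c(h_j)$ are linearly dependent over $K$. Cramer's rule gives a relation $\sum_{i\le j}a_i\,c(h_i)=0$ with $a_j\ne0$. Here $a_i\in A$ is, up to sign, a $j\times j$ minor formed from these vectors with $c(h_i)$ omitted. (If $j=0$, take $a_0=1$.) All the $|a_i|$ are at most $Q^{O(1)}$, and for $i<j$,
$$|a_ih_i^{d-1}|\le|h_j|^{d-2}|h_{j-1}|^{(n+1)d}<|h_j|^{d-1}\le|a_jh_j^{d-1}|.$$
So $a=d\sum_{i\le j}a_ih_i^{d-1}$ satisfies $0<|a|\le Q^{O(1)}$. By Lemma 2,
$$a\alpha=\sum_{i\le j}a_i\,\rho_1(\Delta_{h_i}f).$$
Hence $\alpha$ is $N$-major, with a bound $R=Q^{O(1)}$ independent of $f$ and $N$.

**Step 2: $\alpha$ is $dN$-major.** Let $M$ be least with $q^M>q^dR^3$. Then $q^M=Q^{O(1)}$, and we may assume $M\le N$.

For $0\le s\le N-M$, the group $G_N$ is a union of cosets of $t^sG_M$. So for some $x\in G_N$, the polynomial $F(u)=f(x+t^su)$ satisfies $|S_M(F)|\ge1/Q$. Its coefficient of $u^d$ is $t^{sd}\alpha$. Step 1, applied to $F$ on $G_M$, gives a fraction $b_s\in K$ whose denominator has absolute value at most $R$, such that
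$$|t^{sd}\alpha-b_s|\le Rq^{-M}.$$
For $s<N-M$ we obtain $|b_{s+1}-t^db_s|\le Rq^{d-M}<R^{-2}$. The bound on the denominators forces $b_{s+1}=t^db_s$. Thus $b_s=t^{sd}b_0$ for all $s$, and taking $s=N-M$ gives
$$|\alpha-b_0|\le q^{dM-dN}.\tag{5}$$
So $\alpha$ is $dN$-major.

**Step 3: the lower coefficients.** As in [LLW, §4], we use progressions on which the top term is constant. Let $g$ be the denominator of $b_0$, and put $L=N-dM-\deg g-1$. We may assume $L\ge1$.

For $x\in G_N$ and $z\in gG_L$, the polynomial $(x+z)^d-x^d$ is divisible by $g$ and has absolute value less than $q^{dN-dM-1}$. By (5), $e(\alpha(x+z)^d)=e(\alpha x^d)$. So $e(\alpha x^d)$ is a function on the group $G_N/gG_L$, which has order $q^{N-L}=Q^{O(1)}$.

By (1) and counting, every character of $G_N$ has the form $x\mapsto e(\theta x)$. If it is trivial on $gG_L$, then $\|g\theta\|<q^{-L}$, so $\theta$ is $N$-major. Expand $e(\alpha x^d)$ in the characters of $G_N/gG_L$. The Fourier coefficients have modulus at most $1$. Hence, for some $N$-major $\theta$, the polynomial
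$$f_1(u)=f(u)-\alpha u^d+\theta u$$
satisfies $|S_N(f_1)|\ge q^{L-N}/Q=Q^{-O(1)}$.

Since $\deg f_1<d$, each $\rho_k(f_1)$ is $kN$-major by induction. Finally, $\rho_1(f)=\rho_1(f_1)-\theta$, while $\rho_k(f)=\rho_k(f_1)$ for $1<k<d$ and $\rho_k(f)=0$ for $k>d$. Together with Step 2, this completes the proof. ∎
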